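# Computing the $(k+c)$-Edge-Connected Components in $k$-Edge-Connected Digraphs in Almost-Linear Time

Claude

*Autonomous unpublished manuscript*

## Abstract

Georgiadis, Kipouridis, Kosinas, Papadopoulos and Parotsidis [ICALP 2026] compute the $(k+2)$-edge-connected components of a $k$-edge-connected digraph in $O(k^2m\sqrt n\log n)$ time. We reduce this to $m^{1+o(1)}$ for every $k$, allow polynomially bounded capacities, and replace the gap $2$ by any gap $c=m^{o(1)}$. For an arbitrary gap, our randomized algorithm takes $m^{1+o(1)}2^{O(\sqrt{\log m\log c})}$ time, independently of $k$. Under the Strong Exponential Time Hypothesis, almost-linear time is impossible for polynomially large gaps. For gap $2$ in multigraphs we also give a deterministic $O(km\log n)$-time algorithm.

## 1 Introduction

The edge-connected components of a digraph record which vertices stay mutually reachable after a limited number of edge failures. We first fix the terminology.

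Let $G=(V,E)$ be a digraph with $n$ vertices, $m\ge n$ edges, and positive integer capacities bounded by $m^{O(1)}$. In a *multigraph*, all capacities are $1$ and parallel edges are allowed. Let $\lambda(u,v)$ be the maximum flow value from $u$ to $v$. Two vertices $u,v$ are *$k$-edge-connected* if $\lambda(u,v)\ge k$ and $\lambda(v,u)\ge k$. The classes of this equivalence relation are the *$k$-edge-connected components*. If there is only one class, $G$ is *$k$-edge-connected*. Every digraph is $0$-edge-connected.

Georgiadis et al. [GKKPP26] ask for the components just above the connectivity of the graph. They find the $(k+2)$-edge-connected components of a $k$-edge-connected multigraph in $O(k^2m\sqrt n\log n)$ time. This is $o(mn)$ only when $k$ is below roughly $n^{1/4}$. For gap $3$, their method refines a single given $(k+2)$-edge-connected component.

### 1.1 Our results

Our main theorem has no dependence on $k$ and applies to every gap.

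**Theorem 1.** *Let $k\ge0$ and $c\ge1$, and let $G$ be $k$-edge-connected. The $(k+c)$-edge-connected components of $G$ can be computed with high probability in time*
$$m^{1+o(1)}\cdot 2^{O(\sqrt{\log m\,\log c})}.$$
*In particular, the time is $m^{1+o(1)}$ for every $k$ and every $c=m^{o(1)}$.*

For the problem of [GKKPP26] itself, a short argument gives more.

**Theorem 2.** *Let $G$ be $k$-edge-connected, with $k\ge1$. Its $(k+2)$-edge-connected components can be computed*

*(a) with high probability, by maximum flows on graphs of total size $\widetilde O(m)$ and $\widetilde O(m)$ further time;*

*(b) deterministically in $O(km\log n)$ time, if $G$ is a multigraph.*

One would like almost-linear time for all gaps. The Strong Exponential Time Hypothesis (SETH) for randomized algorithms rules this out.

**Theorem 3.** *Assume SETH, and fix $0<\varepsilon<\gamma\le1$. No algorithm solves the problem of Theorem 1 for all $c\le m^\gamma$ in $O(m^{1+\gamma-\varepsilon})$ time. The hard instances can be given any polynomially bounded connectivity $k\ge0$.*

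For $c=m^\gamma$ the exponent thus lies between $1+\gamma$ and $1+O(\sqrt\gamma)$. We do not determine it. Also, the lower bound uses capacities and says nothing about multigraphs.

### 1.2 Related work

In general digraphs, the $k$-edge-connected components can be found in linear time for $k\le3$ [Tar72, GILP16, GIK24], and in $\widetilde O(m\sqrt n)$ time for $k=4$ [GKKPP26]. For larger fixed $k$, Nagamochi and Watanabe [NW93] take $O(mn)$ time. For arbitrary $k$, $O(n)$ maximum flows suffice [CH91]. Gap $1$ in multigraphs takes $O(km\log n)$ time by the work of Gabow [Gab95, Gab16].

Fleischmann, Li, Saranurak and Wang [FLSW26] recently computed a directed global minimum cut in almost-linear time. They sample an arborescence that enters the cut once, and then apply the centroid search of Cen et al. [CLN+21]. We use both ideas.

Cheung, Lau and Leung [CLL13] and Akmal and Jin [AJ23] compute connectivities as matrix ranks. Haeupler, Jiang and Saranurak [HJS26] approximate the flows of a digraph within a factor $n^{o(1)}$ by a DAG made of copies of its vertices. Our lift is close to theirs in spirit, but keeps some cycles in order to recover small connectivities exactly.

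### 1.3 Overview of our techniques

**Subtracting a flow.** When $k$ is large, a set with in-capacity below $k+c$ is likely to be connected in a random arborescence. It then contains the centroid of a piece that contains it. A maximum flow to that centroid lowers the capacity of every such cut by at least $k$. What remains is a threshold of at most $c$ in an arbitrary digraph.

**A lift with few nested cycles.** For an arbitrary digraph, we take many copies and let selected edges lead from each copy to the next, as in a time-expanded network. The last copy returns to the first through a few hubs. Linear systems on this graph can be solved quickly, and small cut values can be recovered by rounding.

**Low-rank corrections.** A recursive call sees part of the lift. The rest is summarized by a matrix of low rank. We recover the summaries of many calls from the same matrix-vector products, in the manner of peeling algorithms for hierarchical matrices [LLY11].

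**Few components cross a sparse cut.** We split subproblems along sparse cuts that may exceed the threshold. An uncrossing argument shows that such a cut splits few components, and also finds them.

### 1.4 Comparison to previous work

From [GKKPP26] we keep the use of minimal cuts relative to a root, in both the graph and its reverse. Their algorithm takes the strongly connected components of a residual graph [PQ82] for each of $\widetilde O(\sqrt n)$ samples. Our residual graphs have total size $\widetilde O(m)$, and we compute their higher edge-connected components. We need neither local searches nor a decomposition into $(k+1)$-edge-connected components. Their error is one-sided, whereas the error in Theorem 1 is two-sided.

## 2 Technical Overview

### 2.1 Preliminaries and notation

We delete all loops, and abbreviate "strongly connected component" to SCC. The *size* of a graph is its number of vertices plus edges. "With high probability" (w.h.p.) means with probability $1-m^{-a}$ for any desired constant $a$.

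Let $\mathrm{in}(X)$ and $\mathrm{out}(X)$ be the capacities entering and leaving a vertex set $X$. A set *separates* two vertices if it contains exactly one of them. Two vertices are $k$-edge-connected exactly when no set with $\mathrm{in}(X)<k$ separates them.

For a submodular function $f$, such as $\mathrm{in}$, and disjoint sets $A,B$, put
$$\lambda_f(A,B)=\min\{f(X): B\subseteq X,\ X\cap A=\emptyset\}.$$
We write $\lambda_G$ when $f=\mathrm{in}_G$. The minimizers are closed under intersection. Let $M(A,B)$ be the smallest one.

**Lemma 4.** *(a) If $A'\cap B=\emptyset$, then $\lambda_f(A\cup A',B)>\lambda_f(A,B)$ exactly when $A'$ meets $M(A,B)$.*

*(b) If $Z\cap A=\emptyset$, then $f(Z\cap M(A,B))\le f(Z)$.*

*Proof.* The values in (a) are equal exactly when some minimizer avoids $A'$. For (b), use $f(Z\cup M(A,B))\ge f(M(A,B))$ and submodularity. ∎

### 2.2 The two main steps

The first step, proved in Section 3, removes $k$ from the problem.

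**Proposition 5.** *Let $G$ be $k$-edge-connected, with $k\ge\max\{1,2c-2\}$. Computing its $(k+c)$-edge-connected components reduces w.h.p. to computing the $c_i$-edge-connected components of digraphs $H_i$, where $c_i\le c$ and the $H_i$ have total size $\widetilde O(m)$. The reduction uses maximum flows of total size $\widetilde O(m)$ and $\widetilde O(m)$ further time.*

The $H_i$ need not even be strongly connected. The second step, proved in Sections 4–6, handles them.

**Proposition 6.** *Let $c\le m^{O(1)}$ and $\Lambda=2^{\sqrt{\log m\,\log(c\log m)}}$. The $c$-edge-connected components of any multigraph of size $m$ can be computed w.h.p. in $m^{1+o(1)}\Lambda^{O(1)}$ time.*

### 2.3 Proof of the main theorem

*Proof of Theorem 1.* We may assume $c\le m^{O(1)}$, since otherwise all components are singletons. If $k\ge\max\{1,2c-2\}$, apply Proposition 5 with an $m^{1+o(1)}$-time maximum flow algorithm [CKL+22]. Otherwise $k+c\le3c$ already.

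In either case all remaining thresholds are at most $3c$. Cap the capacities at $3c$ and replace them by parallel edges. For each threshold, apply Proposition 6 to the disjoint union of the graphs with that threshold, padded to size at least $m$. These are $O(c)$ calls of size $\widetilde O(cm)$. The bound follows because $c=\Lambda^{O(1)}$ and $\Lambda\le m^{o(1)}2^{\sqrt{\log m\log c}}$. ∎

## 3 Reducing the threshold

Let $G$ be $k$-edge-connected and fix a vertex $s$. Call a nonempty set $X\subseteq V\setminus\{s\}$ *near-minimum* if $\mathrm{in}(X)<k+c$. A pair that is not $(k+c)$-edge-connected is separated by a near-minimum set of $G$ or of its reverse. We process both graphs and return the common refinement of all partitions obtained.

### 3.1 Using one spanning tree

**Lemma 7.** *Let $\mathcal T$ be a spanning tree, with directions ignored. We can build digraphs of total size $O(m\log n)$, each by one maximum flow and each with a threshold of at most $c$, whose components yield a partition of $V$ with two properties:*

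- *$(k+c)$-edge-connected vertices stay together;*
- *every pair separated by a near-minimum set that is connected in $\mathcal T$ is split.*

*Proof.* Take a centroid decomposition of $\mathcal T-s$. That is, in each tree $Q$ choose a vertex $z$ whose removal leaves trees of at most half the size, and recurse. This gives $O(\log n)$ levels of pairs $(Q,z)$, and the sets $Q$ of one level are disjoint. If $X$ is connected in $\mathcal T-s$, the first centroid chosen in $X$ gives a pair with $z\in X\subseteq Q$.

Fix $(Q,z)$. Keep the edges with head in $Q$, contract $V\setminus Q$ into $s$, and compute a maximum flow from $s$ to $z$. Its value $\varphi$ is at least $k$. If $\varphi\ge k+c$, discard the pair. Otherwise let $H$ be the residual graph, with extra edges of capacity $c$ from $z$ to every vertex and from every vertex to $s$. Its threshold is $c'=k+c-\varphi\le c$.

A nonempty proper subset $X$ with $\mathrm{in}_H(X)<c'$ must contain $z$ and avoid $s$. No extra edge enters a set with these two properties, so for every such set
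$$\mathrm{in}_H(X)=\mathrm{in}_G(X)-\varphi .$$
Hence the cuts of $H$ below $c'$ are exactly the near-minimum sets with $z\in X\subseteq Q$.

On each level, give a fresh label to every $c'$-edge-connected component of each $H$ other than the component of $s$. Give all remaining vertices the label $0$. Two vertices get different labels exactly when one of these near-minimum sets separates them. Bucket sorting the label sequences gives the partition in $O(n\log n)$ time. ∎

### 3.2 Choosing the trees

We use the Marginal Contraction Lemma of [FLSW26]. Let $\mathcal T$ be an arborescence rooted at $s$, and let $\mathbf q$ dominate a convex combination of indicator vectors of such arborescences. The lemma samples an arborescence $\mathcal T'$ with $\mathbb E[\mathbf 1_{\mathcal T'}\mid\mathcal T]\le(\mathbf 1_{\mathcal T}+\mathbf q)/2$. It uses one maximum flow of size $\widetilde O(m)$ and $\widetilde O(m)$ further time.

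*Proof of Proposition 5.* By Edmonds' theorem [Edm73], $G$ packs $k$ arborescences rooted at $s$. So we may take $\mathbf q$ to be the capacities divided by $k$. Start from any arborescence and apply the lemma $\lceil\log_2 4n\rceil$ times.

The expected number of tree edges entering a fixed near-minimum set $X$ is then at most $(k+c-1)/k+1/4\le7/4$. This number is a positive integer, so it equals $1$ with probability at least $1/4$. In that case $X$ is connected in the tree.

Apply Lemma 7 to $O(\log m)$ independent trees. A union bound over one witness set for each vertex pair completes the proof. ∎

*Proof of Theorem 2.* If $k=1$, cap the capacities at $3$ and use [GIK24]. Let $k\ge2$. Part (a) follows from Proposition 5 and the linear-time algorithms for thresholds $1$ and $2$.

For (b), Gabow's algorithm [Gab95] finds, in $O(km\log n)$ time, $k$ edge-disjoint spanning trees (directions ignored) whose union has exactly $k$ edges entering each vertex other than $s$. A near-minimum set $X$ therefore contains at least $k|X|-(k+1)=k(|X|-1)-1$ of their edges. So $X$ is connected in all but at most one of the trees.

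Apply Lemma 7 to any two of the trees. Compute the flows by augmenting paths, stopping at value $k+2$. ∎

## 4 A lift with few nested cycles

In Sections 4–6, $G$ is an arbitrary multigraph of size $m$ and the threshold is $c$. Set
$$L=\Big\lceil\sqrt{\log m/\log(c\log m)}\Big\rceil,\qquad \Gamma=\lceil m^{1/L}\rceil .$$
Both $\Gamma$ and $(c\log m)^L$ are $\Lambda^{O(1)}$, and $\Lambda\le m^{O(1)}$.

### 4.1 Expander decomposition

We use the directed expander decomposition of [FLL25], in the form of [JLSW25, Theorem 3.2]. Its input is a digraph $J$ of size $\mu$ with integer capacities at most $U$, and an edge set $E^\star$. In $\mu^{1+o(1)}\log^3(\mu U)$ time, and with high probability in $\mu$, it finds an edge set $F$ with at most half the capacity of $E^\star$ and the following property. Any demand between pairs in the same SCC of $J-F$, in which each vertex $v$ takes part in at most $\deg_{E^\star}(v)$ units, can be routed in $J$ with congestion $O(\log^4(\mu U))$.

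**Lemma 8.** *There is an integer $\alpha=O(\log^5m)$ with the following property. Let $J$ be a multigraph of size $\mu\le m^{O(1)}$, let $\pi$ be nonnegative integer vertex weights of total at most $2\mu$, and let $1\le w\le m^{O(1)}$ be an integer. In $\mu m^{o(1)}$ time we can find a set $F$ of at most $\pi(V(J))/(2w)$ edges such that, w.h.p., every vertex set $X$ satisfies*
$$\sum_{C\text{ SCC of }J-F}\min\{\pi(C\cap X),\pi(C\setminus X)\}\le\alpha w\cdot\mathrm{in}_J(X).$$

*Proof.* Attach $\pi(v)$ unit edges from each vertex $v$ to new leaves, and let these edges form $E^\star$. Give the original edges capacity $wp$, where $p=\Theta(\log m)$. Run the decomposition $p$ times. Let $F$ consist of the original edges returned by the runs that respect the capacity bound.

W.h.p. some run succeeds, and the SCCs of $J-F$ refine those of that run. In each SCC $C$, demand the displayed minimum from $C\setminus X$ to $C\cap X$. All of this flow must enter $X$, so the congestion bound gives the inequality. ∎

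### 4.2 Constructing the lift

Define the *depth* of a digraph with linearly ordered vertices as follows; it is an ordered form of cycle rank.

- The empty graph has depth $0$.
- A graph that is not strongly connected has the largest depth of its SCCs.
- A strongly connected graph $Y$ with first vertex $h$ has depth one more than $Y-h$.

Passing to an induced subgraph does not increase the depth. This follows by induction, since an SCC of the subgraph that lies in $Y$ either has first vertex $h$ or lies in $Y-h$.

**Lemma 9.** *In $m^{1+o(1)}\Lambda^{O(1)}$ time we can build, w.h.p., an ordered multigraph $\hat G$ of size $m\Lambda^{O(1)}$ and depth $\Lambda^{O(1)}$. Its vertices are $D=\Lambda^{O(1)}$ copies of each vertex of $G$, together with some hubs. With $\hat A$ denoting the set of all copies of vertices in $A$:*

*(a) $\lambda_{\hat G}(\hat A,\hat B)\ge D\lambda_G(A,B)$ for all disjoint $A,B\subseteq V$;*

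*(b) if $\mathrm{in}_G(X)=j<c$, then adding suitable hubs to $\hat X$ gives a set with fewer than $(j+1)D$ entering edges.*

*Proof.* We build $G_0=G,G_1,\dots,G_L=\hat G$. The *clusters* of round $\ell$ are the SCCs of $G_{\ell-1}$ with its hubs deleted. We maintain that each is a copy of a subgraph of $G$ with at most $\max\{1,m/\Gamma^{\ell-1}\}$ vertices.

*Choosing edges.* In a cluster $Y$, let $E_1$ be the set of all edges. Obtain $E_{i+1}$ by applying Lemma 8 to $Y$ with $\pi=\deg_{E_i}$ and $w=2$. Then $|E_{i+1}|\le|E_i|/2$, so only $O(\log m)$ of these sets are nonempty.

Call a set *large* if it has more than $\max\{1,|Y|/\Gamma\}$ vertices. An edge is *shifted* if, for some $i$, it belongs to $E_i$ and has both ends in a large SCC $C$ of $Y-E_{i+1}$. Assign it to one such pair $(i,C)$. Create a hub for each pair that receives an edge. This gives $O(\Gamma\log m)$ hubs per cluster.

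The unshifted edges of $Y$ contain no large strongly connected subgraph. Otherwise, take the largest $i$ for which $E_i$ contains an edge of that subgraph. The subgraph lies in a large SCC of $Y-E_{i+1}$, so this edge is shifted, a contradiction.

*Building $G_\ell$.* Make $d$ copies $v_1,\dots,v_d$ of every vertex of $G_{\ell-1}$, with $d\ge2$ fixed below. Copies of hubs are hubs.

- An unshifted edge $(u,v)$, including any edge not inside a cluster, gives the edges $(u_a,v_a)$ for $1\le a\le d$.
- A shifted edge $(u,v)$ with new hub $h$ gives $(u_a,v_{a+1})$ for $a<d$, and the path $u_d\to h\to v_1$.

Along a path without hubs the copy index never decreases, and it increases on shifted edges. So a cycle without hubs uses only unshifted edges, in one copy of one cluster. This maintains the claim about clusters.

*Flows and cuts.* Each path of $G_{\ell-1}$ lifts to $d$ edge-disjoint walks between copies of its ends. Edge-disjoint paths have edge-disjoint lifts. This proves (a) with $D=d^L$.

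Given $X\subseteq V(G_{\ell-1})$, take all its copies, and add the hub of $(i,C)$ whenever $\deg_{E_i}(C\cap X)\ge\deg_{E_i}(C\setminus X)$. Compared with a direct edge $(u_d,v_1)$, the path through $h$ adds at most one entering edge. It does so only if $u$ and $v$ both lie on the side opposite to $h$.

Summing Lemma 8 over all $i$ and all clusters bounds the number of such edges by $\beta\,\mathrm{in}(X)$, for an integer $\beta=O(\alpha\log m)$. So the new set has at most $(d+\beta)\,\mathrm{in}(X)$ entering edges. Take $d=2\beta cL$. Then $(d+\beta)^Lj\le(1+1/c)Dj<(j+1)D$, which proves (b). Each round multiplies the size by at most $d+2$.

*Depth.* Order the hubs by the round in which they or their originals were created, and put all other vertices last. Map $G_\ell$ to $G_{\ell-1}$ by sending copies to originals and each new hub to a vertex of its cluster. Every edge maps to an edge or to a pair within one cluster.

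Consequently, a strongly connected subgraph of $\hat G$ with no hubs from rounds before $\ell$ maps into one cluster of round $\ell$. It therefore contains $O(D\Gamma\log m)$ hubs of round $\ell$. A strongly connected subgraph with no hubs is a single vertex. So the depth is $O(LD\Gamma\log m)$. ∎

Put $K=cD$. Parts (a) and (b) give
$$\min\{c,\lambda_G(A,B)\}=\big\lfloor\min\{K,\lambda_{\hat G}(\hat A,\hat B)\}/D\big\rfloor.\tag{1}$$

### 4.3 Transfer matrices

We now apply the rank method of [CLL13, AJ23]. Let $\mathbb F$ be a prime field of sufficiently large order $m^{O(1)}$. Let $\kappa$ be an integer with $K\le\kappa\le\Lambda^{O(1)}$, fixed in Section 6.3.

Give each vertex of $\hat G$ a block of $\kappa$ coordinates. For each edge $e$, choose independent uniform vectors $a_e,b_e\in\mathbb F^\kappa$. Let $\Theta$ be the matrix whose $(u,v)$ block is $\sum_{e=(u,v)}a_eb_e^{\mathsf T}$. For $P\subseteq V(\hat G)$ put
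$$W_P=(I-\Theta[P,P])^{-1},\qquad W=W_{V(\hat G)} .$$
Let $\|P\|$ be the size of $\hat G[P]$.

**Lemma 10.** *For fixed $X\subseteq P$ and fixed disjoint $U,U'\subseteq V(\hat G)$, w.h.p. the inverses below exist and:*

*(a) $\operatorname{rank}W_P[P\setminus X,X]\le\mathrm{in}(X)$ and $\operatorname{rank}(W_P[X,X]-W_X)\le\min\{\mathrm{in}(X),\mathrm{out}(X)\}$, with edges counted in $\hat G[P]$;*

*(b) $\min\{\kappa,\operatorname{rank}W[U,U']\}=\min\{\kappa,\lambda_{\hat G}(U,U')\}$.*

*Proof.* Each determinant is a polynomial of degree $m^{O(1)}$ with constant term $1$. By the Schwartz–Zippel lemma it is nonzero w.h.p.

Write $\bar X=P\setminus X$. The columns $X$ of $W_P(I-\Theta[P,P])=I$ give
$$W_P[P,X]=I[P,X]\,W_X+W_P[P,\bar X]\,\Theta[\bar X,X]\,W_X .$$
The last term has rank at most $\mathrm{in}(X)$. This and the transposed identity prove (a). Applying (a) to a minimum cut gives "$\le$" in (b).

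Conversely, take $j\le\kappa$ edge-disjoint simple paths from $U$ to $U'$. Set $a_e=b_e$ to the $i$-th unit vector on the $i$-th path, and to zero elsewhere. Then $\Theta$ is nilpotent and $W[U,U']$ contains a $j\times j$ identity matrix. The corresponding minor of the adjugate of $I-\Theta$ is thus a nonzero polynomial, and is nonzero w.h.p. ∎

From now on we assume Lemma 10 for all sets that arise. Section 6.3 justifies this.

**Lemma 11.** *Given $\hat G[P]$, we can multiply $W_P$ by a vector on either side in $\|P\|\Lambda^{O(1)}$ time, including preprocessing.*

*Proof.* If $P$ is not strongly connected, use block substitution along a topological order of its SCCs. This needs one product for each SCC.

Otherwise let $h$ be the first vertex and $P'=P\setminus\{h\}$. Block inversion gives
$$W_P=\begin{pmatrix}0&0\\0&W_{P'}\end{pmatrix}+\begin{pmatrix}I\\W_{P'}\Theta[P',h]\end{pmatrix}\Sigma^{-1}\begin{pmatrix}I&\Theta[h,P']W_{P'}\end{pmatrix},$$
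where $\Sigma=I-\Theta[h,P']W_{P'}\Theta[P',h]$. Precompute the three factors bottom-up, using $O(\kappa)$ products with $W_{P'}$. A product with $W_P$ then needs only one product with $W_{P'}$.

Each vertex and edge occurs in $\Lambda^{O(1)}$ recursive calls, by the depth bound. This bounds both one product and the preprocessing. ∎

## 5 Subproblems and their representations

A *subproblem* is a triple $(T,S,S')$ of disjoint subsets of $V$. The elements of $T$ are its *terminals*. For $Z\subseteq T$ put
$$f(Z)=\min\{\mathrm{in}_G(X): X\cap T=Z,\ X\cap S=\emptyset,\ S'\subseteq X\}.$$
This function is submodular, and $\lambda_f(A,B)=\lambda_G(S\cup A,S'\cup B)$. Until the end of Section 6, $\lambda$ and $M$ without subscripts refer to $f$.

Call $Z$ *light* if $f(Z)<c$. Two terminals are in the same *class* if no light set separates them. We want the classes of $(V,\emptyset,\emptyset)$.

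A *representation of width $\rho$* consists of a graph $\hat G[P]$ and a matrix $N$. The set $P$ contains $\hat T$ and avoids $\hat S\cup\hat S'$. The rows of $N$ are the coordinates of $P$ and a set $\sigma$ of at most $K$ *source rows*. Its columns are the coordinates of $P$ and a set $\tau$ of at most $K$ *sink columns*. We require:

- **(R1)** $N$ is stored as $W_P$, padded with zeros, plus a factored matrix of rank at most $\rho$.
- **(R2)** For all disjoint $U,U'\subseteq P$,
$$\operatorname{rank}N[\sigma\cup U,\tau\cup U']=\operatorname{rank}W[\hat S\cup U,\hat S'\cup U'].$$

The *size* of the representation is $\|P\|$. Initially $N=W$ and $\rho=0$. Widths will stay below $\kappa$. Call an operation *fast* if it takes $\|P\|\Lambda^{O(1)}$ time and succeeds w.h.p. Products with $N$ are fast by Lemma 11.

Reversing all edges, exchanging $S$ with $S'$, and transposing all matrices gives the *reverse* subproblem. Its light sets are the complements of the original ones, so it has the same classes.

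**Lemma 12 (Queries).** *Given $A\subseteq T$ and nonempty sets $B_i\subseteq T\setminus A$ of total size $O(|T|)$, computing all values $\min\{c,\lambda(A,B_i)\}$ and $\min\{c,\lambda(B_i,A)\}$ is fast.*

*Proof.* Compute $K$ random combinations of the rows $\sigma\cup\hat A$. W.h.p. their rank on the columns $\tau\cup\hat B_i$ is the rank of $N[\sigma\cup\hat A,\tau\cup\hat B_i]$, capped at $K$. Apply (R2), Lemma 10(b) and (1). For the other direction use the reverse subproblem. ∎

We also use the standard way to factor a matrix $\Delta$ of rank at most $\rho$ from products. First, $\rho$ random right products give, w.h.p., a basis matrix $Y$ of its column space. If $Y^+$ is a left inverse of $Y$, then $\Delta=Y(Y^+\Delta)$, and $Y^+\Delta$ takes at most $\rho$ left products.

### 5.1 Restricting to ordered pieces

**Lemma 13.** *Let $P_1,\dots,P_p$ partition $P$, with all copies of each terminal in one piece. Suppose at most $b$ edges go from a later piece to an earlier one, and $\rho+2b<\kappa$. Let $T_i$ be the set of terminals in $P_i$. Then for each $i$:*

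*(a) computing a representation of $(T_i,S,S')$ on $P_i$ of width $\rho+2b$ is fast;*

*(b) $f(T_1\cup\dots\cup T_i)\le\rho+b$.*

*Proof.* Let $X=P_1\cup\dots\cup P_i$. At most $b$ edges enter $X$ in $\hat G[P]$, and at most $b$ edges leave $P_i$ in $\hat G[X]$.

The matrix $N[\sigma\cup P_i,\tau\cup P_i]$ satisfies (R2). By two applications of Lemma 10(a), it differs from $W_{P_i}$ by rank at most $\rho+2b$. Factoring this difference proves (a).

Also $\operatorname{rank}N[\sigma\cup(P\setminus X),\tau\cup X]\le\rho+b<\kappa$. Part (b) now follows from (R2), Lemma 10(b) and Lemma 9(a). ∎

### 5.2 Restricting to isolated groups

The next lemma treats any number of subproblems at once. As in the isolating cuts method [LP20], we number the members of a family in binary, using at least one bit. A *bit class* consists of the members with a given value at a given position.

**Lemma 14.** *Let $R\subseteq T$, and let $\mathcal F$ be a family of disjoint nonempty subsets of $T\setminus R$. For $C\in\mathcal F$, let $O_C$ be the union of $R$ and all other members. Suppose $\lambda(O_C,C)<c$ for every $C$. Then computing representations of all the subproblems $(C,S\cup O_C,S')$, of width $\rho+4K$ and total size $O(\|P\|\log m)$, is fast.*

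*Proof.* Let $X_C=P\cap M_{\hat G}(\hat S\cup\hat O_C,\hat S'\cup\hat C)$. By (1), this minimum cut has value $\nu<K$. So fewer than $K$ edges enter $X_C$ in $\hat G[P]$.

Call $\sigma\cup\hat O_C$ the *outer rows* of $C$. By (R2) and Lemma 10(b), both $N[\sigma\cup\hat O_C,\tau\cup\hat C]$ and $N[\sigma\cup(P\setminus X_C),\tau\cup X_C]$ have rank $\nu$. This gives (i) below, and Lemma 4(a) gives (ii).

- **(i)** On the columns $\tau\cup X_C$, the outer rows have rank $\nu$ and span the rows of $P\setminus X_C$.
- **(ii)** On the columns $\tau\cup\hat C$, every vertex of $X_C\setminus\hat C$ has a row outside their span.

Compute $K$ random combinations of the rows $\sigma\cup\hat R$, and do the same for the rows of each bit class. The members other than $C$ form the union of the bit classes not containing $C$. So on any given columns within $\tau\cup X_C$, we can find a basis of the outer rows in $\Lambda^{O(1)}$ time per column.

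*Finding private parts.* For each $C$, choose an independent random vector $\psi_C$, supported on $\tau\cup\hat C$, in the kernel of the outer rows. For a subfamily $\mathcal F'$, facts (i) and (ii) show that $N\sum_{C\in\mathcal F'}\psi_C$ vanishes outside $\bigcup_{C\in\mathcal F'}X_C$. W.h.p. it is nonzero at every vertex of $\bigcup_{C\in\mathcal F'}(X_C\setminus\hat C)$. One product therefore determines the union of the $X_C$ over any subfamily.

Compute this union for every bit class. A vertex lies in exactly one $X_C$ if and only if, at every position, it lies in exactly one of the two unions. In that case the unions spell the number of $C$. Let $P_C$ be the set of vertices lying only in $X_C$; it contains $\hat C$. Call a vertex *shared* if it lies in at least two of the sets $X_C$.

An edge from $P_C$ to a shared vertex enters some $X_{C'}$ with $C'\ne C$. There are at most $K|\mathcal F|$ such edges in total. So for at least half of the members $C$, at most $2K$ edges go from $P_C$ to shared vertices.

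We build representations on the disjoint sets $P_C$ for these members. We then recompute the private parts among the remaining members, keeping each $O_C$ and $X_C$ unchanged. This ends after $O(\log m)$ rounds.

*Building the matrices.* Let the rows of $\Phi_C$ be a basis of the outer rows on the columns $\tau\cup P_C$. Choose a right inverse $\Phi_C^+$ and put $\Pi_C=I-\Phi_C^+\Phi_C$, so that $\Phi_C\Pi_C=0$. Define $N_C$ to have source rows $\Phi_C$ and remaining rows
$$N[P_C,\tau\cup P_C]\,\Pi_C .$$
Multiplication by $\Pi_C$ changes each row by a combination of the new source rows. Hence $N_C$ satisfies (R2) for $(C,S\cup O_C,S')$.

The difference between $N_C$ and $W_{P_C}$ has rank at most $\rho+4K$. The new source rows and $\Pi_C$ together contribute $K$, and (R1) contributes $\rho$. By Lemma 10(a), passing from $P$ to $X_C$ contributes $K$, and passing from $X_C$ to $P_C$ contributes $2K$.

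To factor these differences, we multiply by all the $N_C$ using a single product with $N$.

- *Right products.* Given vectors $x_C$, fact (i) shows that $N\Pi_Cx_C$ vanishes on every other private part. So the restriction of $N\sum_C\Pi_Cx_C$ to $P_C$ is the required product.
- *Left products.* Given row vectors $y_C$ on $P_C$, restrict $(\sum_Cy_C)N$ to $\tau\cup P_C$ and multiply by $\Pi_C$. By (i), this removes the contributions of all other private parts.

Products with $\Phi_C$, $\Pi_C$ and $W_{P_C}$ take $\|P_C\|\Lambda^{O(1)}$ time. So factoring all the differences is fast. ∎

## 6 Computing the classes

### 6.1 Classes split by a sparse cut

A set *splits* a class if it separates two of its members.

**Lemma 15.** *Given $Z\subseteq T$, w.h.p. $O((f(Z)+1)\log m)$ calls to Lemma 12 produce a list of classes that includes every class split by $Z$.*

*Proof.* Write $v\to u$ if every light set containing $u$ contains $v$. For $v\ne u$ this means $\lambda(v,u)\ge c$. The relation is transitive, and its symmetric part defines the classes. Compute
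$$A=\{v\in T\setminus Z:\lambda(v,Z)\ge c\},\qquad B=\{u\in Z:\lambda(T\setminus Z,u)\ge c\}.$$
A split class meets both sets, so stop if either is empty.

Find $u\in B$ with no strict predecessor in $B$. To do so, start at a random element of $B$ and repeatedly move to a random strict predecessor in $B$. Each move at least halves the number of strict predecessors in expectation, so $O(\log m)$ moves suffice w.h.p.

Suppose first that $v\to u$ for all $v\in A$. A split class has members $v'\in A$ and $u'\in B$, and then $u'\to v'\to u$. By the choice of $u$, this class contains $u$. Output the class of $u$ and stop.

Otherwise choose $v\in A$ with $\lambda(v,u)<c$. Compute the light set $X=M(v,u)$ by Lemma 4(a), querying $\lambda(\{v,x\},u)$ for all $x\ne u$. Every class lies inside or outside $X$. So a class split by $Z$ is split by $Z\cap X$ or by $Z\cup X$. Recurse on these two sets.

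Since $u\in B$, we have $f(Z\cap X)\ge c$. Since $v\in A$, we have $f(Z\cup X)\ge c$. Put $g=f-(c-1)$, so that $g(X)\le0$. By submodularity,
$$g(Z\cap X)+g(Z\cup X)\le g(Z).$$
Both terms on the left are positive integers. The recursion therefore has at most $\max\{1,g(Z)\}$ leaves. ∎

### 6.2 Unbreakable subproblems

Call a subproblem *$q$-unbreakable* if every light set $Z$ has $|Z|\le q$ or $|T\setminus Z|\le q$. Let $r=\Theta(c\log m)$ be an integer, with a sufficiently large constant.

**Lemma 16.** *Suppose the subproblem is $q$-unbreakable, with $q\le|T|/(4r)$. There is a fast reduction to subproblems with at most $q$ terminals each. Their representations have width $\rho+4K$ and total size $O(c\log^3m)\,\|P\|$.*

*Proof.* A *trial* samples a set $R$ by $r$ independent uniform draws from $T$. A terminal $u\notin R$ has *level* $j$ if $\lambda(R,u)=j<c$. The terminals without a level are those lying in no light set that avoids $R$. They form a union of classes, and so does each level.

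*The minimal sets are small.* We claim that w.h.p. $|M(R,u)|\le q$ for every $u$ with a level. The proof is the usual $\varepsilon$-net argument.

Start with $R_0=\emptyset$. While $M(R_0,u)$ contains a sample, add that sample to $R_0$. Each step raises $\lambda(R_0,u)$, so there are fewer than $c$ steps. The final set $M(R_0,u)$ avoids $R$, so it is a minimizer for $(R,u)$ and contains $M(R,u)$.

Fix $u$ and the positions of the draws that form $R_0$, and condition on those draws. If $|M(R_0,u)|>|T|/2$, the other draws all avoid it with probability at most $2^{c-r}$. There are at most $|T|r^c$ choices. So w.h.p. every $M(R,u)$ has at most $|T|/2$ terminals, and hence at most $q$.

*Forming groups.* Fix a level $j$ and start with its terminals as active singleton groups. We maintain that every group $C$ satisfies
$$\lambda(R,C)=j\quad\text{and}\quad|M(R,C)|\le q.$$

In each round, every active group $C$ selects another active group that meets $M(R,C)$, if one exists. The groups that neither select nor are selected *retire* together as one family. The others are merged along the selections. The number of active groups at least halves, so there are $O(\log m)$ rounds.

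To check the invariant for a merged group, unite the sets $M(R,C)$ of its parts in a connected order. Each new set meets the current union in a terminal of level $j$. Their intersection thus has value at least $j$, so their union has value at most $j$. The union has at most $2q<|T|-q$ terminals, and hence at most $q$.

The selections are found by sampling, as in connectivity sketches [AGM12]. For each rate $2^{-i}$ with $1\le i\le\log_2m+2$, repeat the following $O(\log m)$ times. Mark each active group at that rate. For every bit class, add its marked groups to $R$ and query all unmarked groups.

By Lemma 4(a), the answer for $C$ exceeds $j$ exactly when an added group meets $M(R,C)$. So the answers reveal whether exactly one marked group meets $M(R,C)$, and if so, which. If $C$ has any group to select, then at some rate this happens, with $C$ unmarked, with constant probability.

*The new subproblems.* For a retiring group $C$, the light set $M(R,C)$ avoids $R$ and every other active group. So each retired family satisfies the hypothesis of Lemma 14, and we apply that lemma to it.

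The trial's partition consists of the classes of all the resulting subproblems, plus one block for the terminals without a level. Run $O(\log m)$ trials on the subproblem and on its reverse, and return the common refinement. There are $O(c\log^2m)$ families in total, which gives the size bound.

*No class is split.* Consider the first group $C$ to retire that meets a given class. The whole class is still active and lies in $M(R,C)$, so it lies in $C$. The light sets of the new subproblem are intersections of light sets with $C$. They do not split the class either.

*Distinct classes are separated.* Let $Z$ be a light set containing $u$ but not $v$. Passing to the reverse subproblem and exchanging $u,v$ if necessary, assume $|Z|\le q$. A trial has $R\cap Z=\emptyset$ with probability at least $3/4$, and then $u$ has a level.

If $v$ is outside the retired group $C$ of $u$, the trial separates them. Otherwise consider $Z\cap M(R,C)$. It is light by Lemma 4(b), it avoids $O_C$, and it separates $u$ from $v$. So they lie in different classes of $(C,S\cup O_C,S')$. ∎

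### 6.3 Proof of Proposition 6

Set $b=4r\Gamma\alpha K$ and $\kappa=(L+1)(2b+4K)$. Build $\hat G$ and choose $\Theta$. Starting from $(V,\emptyset,\emptyset)$, solve a subproblem with $t$ terminals as follows.

1. Put $q=t/(4r\Gamma)$ and $w=\lfloor q/(\alpha K)\rfloor$. If $w=0$, then $t<b$. Find the classes by $t$ calls to Lemma 12 and return.
2. In $\hat G[P]$, contract the copies of each terminal to one vertex. Apply Lemma 8 with parameter $w$, giving weight $1$ to terminals and $0$ to other vertices. It removes at most $t/(2w)\le b$ edges.
3. Order the remaining SCCs topologically. Each SCC with more than $t/\Gamma$ terminals is a *big* piece. Greedily combine the others into consecutive runs with at most $t/\Gamma$ terminals. This gives $O(\Gamma)$ ordered pieces. Represent them by Lemma 13(a).
4. Apply Lemma 16 to each big piece and recurse on the resulting subproblems. Recurse directly on every other piece that has terminals.
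5. Apply Lemma 15 to every prefix $T_1\cup\dots\cup T_i$. Return the classes found, together with those classes of the pieces that are disjoint from them.

*Correctness.* A light set of a big piece is the trace of a set $X\subseteq V$ with $\mathrm{in}_G(X)<c$. Lemma 9(b) lifts $X$ to a set with fewer than $K$ entering edges that keeps the copies of each terminal together. By Lemma 8, one of its sides has at most $\alpha wK\le q$ terminals of the piece. So the piece is $q$-unbreakable and $q\le|T_i|/(4r)$, as Lemma 16 requires.

The classes of $(T_i,S,S')$ are the nonempty intersections of the current classes with $T_i$. A class that meets two pieces is split by a prefix, so Step 5 finds it.

*Running time.* Each recursive call has at most $t/\Gamma$ terminals, so the recursion has depth at most $L$. The width grows by at most $2b+4K$ per level and stays below $\kappa$. By Lemma 13(b), Step 5 is fast.

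Apart from its recursive calls, a subproblem therefore costs $\|P\|m^{o(1)}\Lambda^{O(1)}$. The total size grows by a factor $O(c\log^3m)$ per level, and $O(c\log^3m)^L=\Lambda^{O(1)}$. The total time is $m^{1+o(1)}\Lambda^{O(1)}$.

*Error probability.* Consider the ideal execution in which every query and every private part is given by its combinatorial definition. This execution does not depend on $\Theta$. Its analysis uses Lemma 10 for only $m^{O(1)}$ choices of sets, including those inside Lemma 11. So w.h.p. all these uses are valid.

There are also $m^{O(1)}$ other randomized steps, each using fresh randomness and succeeding w.h.p. By a union bound and induction over the steps, the real execution agrees with the ideal one and is correct w.h.p. ∎

## 7 Polynomially large gaps

*Proof of Theorem 3.* We count non-orthogonal vectors by a flow, following the approach of Krauthgamer and Trabelsi [KT18].

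Let $A,B$ be sets of $0/1$ vectors of dimension $\lceil\log^2p\rceil$, with $|A|=c=\lfloor p^\gamma\rfloor$ and $|B|=p$. Under SETH, deciding whether some $a\in A$ is orthogonal to some $b\in B$ requires $p^{1+\gamma-o(1)}$ time. This is [Wil05] for $\gamma=1$, and follows for smaller $\gamma$ by splitting one set into blocks.

Create vertices $s$ and $z$, one vertex for each vector, and one for each coordinate. Add an edge $(s,a)$ of capacity $1$ for each $a\in A$. If $k>0$, add $(s,z)$ with capacity $k$. Add the following edges with capacity $k+c$:

- $(a,i)$ whenever $a_i=1$, and $(i,b)$ whenever $b_i=1$;
- $(z,v)$ for every $v\ne z$, and $(v,s)$ for every $v\ne s$.

The graph has $m=O(p\log^2p)$ edges, and $c\le m^\gamma$. The routes $u\to s\to z\to v$ show that it is $k$-edge-connected. Also $\lambda(b,s)\ge k+c$ for every $b\in B$.

Consider a set that contains $b$, avoids $s$, and has in-capacity below $k+c$. It must contain $z$, every coordinate $i$ with $b_i=1$, and every $a$ not orthogonal to $b$. These vertices together with $b$ have in-capacity exactly $k+|\{a:a\cdot b\ne0\}|$. All of that capacity comes from $s$, so no larger set avoiding $s$ does better.

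Hence $b$ and $s$ are $(k+c)$-edge-connected if and only if no $a\in A$ is orthogonal to $b$. An $O(m^{1+\gamma-\varepsilon})$-time algorithm would therefore contradict SETH. ∎
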